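\documentclass[a4paper,leqno]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\s}{\sigma}
\newcommand{\id}{\mathbf{1}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Normal forms of braids in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, for a fixed number of strands, the Garside normal form of a braid given as a word of length $\ell$ can be computed in time $O(\ell)$ on a random access machine. The algorithm is deterministic, the bound holds for every input, and both the classical and the dual Garside structure are covered. The published worst-case bounds are quadratic; a linear bound had been conjectured for the expected running time on random braids.

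The algorithm stores the curve diagram of a braid as a sequence of moves of train tracks, which is simplified only when the need arises. This yields the infimum of the braid after each multiplication by a generator in amortised constant time.

Greatest common divisors, least common multiples and super summit conjugates can also be computed in linear time, and the results extend to the Artin groups of type $\mathsf B$.
\end{abstract}

\section{Introduction}\label{S:Intro}

Most computations with braids rest on the normal form that goes back to Garside~\cite{Garside}. It is used to decide equality, to find geodesics with respect to the simple braids and to evaluate the lattice operations, and it underlies the Garside-theoretic algorithms for the conjugacy problem. The cost of computing it therefore enters the cost of almost everything else.

We consider the braid group $B_n$ for fixed $n$ and a braid given as a word of length $\ell$. Thurston~\cite[Ch.\,9]{Epstein} showed that the classical normal form can be computed in time $O(\ell^2n\log n)$, and Birman, Ko and Lee~\cite{BKL98} obtained the bound $O(\ell^2n)$ for the dual normal form. Both algorithms read one letter at a time and push the resulting change through the normal form found so far. As far as we know, no bound that is subquadratic in $\ell$ has been published for $n\ge4$.

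Thurston noticed that the change usually dies out quickly. Gebhardt and Tawn~\cite{GT14} called the distance it travels the \emph{penetration distance}. They conjectured that its expected value is bounded for random words and for random braids, and deduced from this conjecture an algorithm with linear expected running time. They later proved such a bound for braids chosen uniformly among those of given canonical length~\cite{GT16}; see~\cite{AGJM} for further results on the normal forms of random braids. This approach cannot give a worst-case bound. For instance, the normal form of $\s_1^\ell\s_3^j$ is $(\s_1\s_3)^j\s_1^{\ell-j}$ for $j\le\ell$, so the next letter $\s_3$ penetrates $\ell-j$ factors, and the word $\s_1^\ell\s_3^\ell$ takes quadratic time.
\medskip

In this paper we prove that linear time can be achieved without any assumption on the input. For the classical and for the dual Garside structure of $B_n$, we give deterministic algorithms that solve each of the following problems in time $O(\ell)$.
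\begin{itemize}
\item[(A)] Starting from the trivial braid, multiply on the left by $\ell$ generators or inverses of generators, and report the infimum after each multiplication (Theorem~\ref{T:Inf}).
\item[(B)] Compute the normal form of a word of length $\ell$, or the greatest common divisor or the least common multiple of two such words (Theorem~\ref{T:NF}).
\item[(C)] Compute a super summit conjugate of a word of length $\ell$, together with a conjugating element (Theorem~\ref{T:Summit}). Iterated cycling and decycling~\cite{EM,BKL01} takes quadratic time.
\end{itemize}
Running times refer to a random access machine with words of $O(\log\ell)$ bits. The implied constant given by our proof is $n^{O(n)}$.

The closest earlier result is due to Bell and Schleimer~\cite{BS}, who solve the word problem in mapping class groups, and so in $B_n$, in time $O(\ell\log^3\ell)$. Their algorithm does not produce Garside normal forms. On the other hand, their bound holds for multi-tape Turing machines and its constant is polynomial in $n$; we claim neither of these properties.

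Our method combines two ingredients. The first is that the infimum of a braid is the smallest label in its curve diagram. This idea is due to Wiest~\cite{Wiest} for the classical structure and to Ito and Wiest~\cite{IW} for the dual one; see also~\cite{CI}, and~\cite{BT} for a categorical version. We include short proofs of the variants that we need. The second ingredient, which is the main contribution of the paper, is a way of keeping track of this label in amortised constant time, although the diagram may have exponential size. Describing curves by sequences of flips or of train track splits is a standard technique~\cite{PH,Mosher,DW,BS}, and our way of rewriting such a sequence is in the spirit of the normalisation of flip sequences by Sleator, Tarjan and Thurston~\cite{STT}.
\medskip

The paper is organised as follows. Section~\ref{S:Background} fixes notation. Section~\ref{S:Tracks}, which does not involve braids, constructs a data structure for weighted train tracks. In Section~\ref{S:Inf} we apply it to curve diagrams and solve problem~(A). Finally, Section~\ref{S:NF} reduces problems (B) and~(C) to problem~(A).

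\section{Background}\label{S:Background}

The facts about Garside groups recalled here can be found in~\cite{Epstein,EM,BKL98,Dehornoy}.

Let $M$ be a Garside monoid with group of fractions $G$, set of atoms $\Atoms$ and Garside element $\Delta$. The elements of $M$ are called \emph{positive}. In the monoids that we consider all relations are homogeneous, so the number of atoms in a positive word extends to a homomorphism $x\mapsto|x|$ from $G$ to $\ZZ$. Moreover, $\Delta$ is the least common multiple of the atoms.

For $x,y\in G$ we write $x\pre y$ if $x^{-1}y\in M$. This is a lattice order on $G$, with operations $\wedge$ and $\vee$. It is invariant under left multiplication by any element, and under right multiplication by powers of $\Delta$. We put $\tau(x)=\Delta^{-1}x\Delta$. For $x,y\in M$ one has
\begin{equation}\label{E:Head}
 \Delta\wedge xy=\Delta\wedge x(\Delta\wedge y)\;.
\end{equation}

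The \emph{infimum} $\inf(x)$ is the largest $p$ with $\Delta^p\pre x$, and the \emph{supremum} is $\sup(x)=-\inf(x^{-1})$. The \emph{(left) normal form} of $x$ is the factorisation $x=\Delta^px_1\cdots x_r$, where $p=\inf(x)$, $p+r=\sup(x)$ and
\begin{equation}\label{E:NF}
 \Delta^px_1\cdots x_i=x\wedge\Delta^{p+i}\qquad\text{for } i=1,\ldots,r\;.
\end{equation}
A \emph{super summit conjugate} of $x$ is a conjugate whose infimum is maximal and whose supremum is minimal in the conjugacy class of $x$.

\subsubsection*{Garside structures for the braid group}

We assume $n\ge3$ and regard $B_n$ as the mapping class group of a round disc with $n$ punctures, acting on the left. An arc joining two punctures determines an anticlockwise half-twist.

For the \emph{classical} structure, the punctures $p_1,\ldots,p_n$ lie on the horizontal axis, symmetrically about the centre. The atoms are the half-twists $\s_j$ about the segments $h_j=[p_j,p_{j+1}]$. Away from a collar of the boundary, $\Delta$ is the anticlockwise rotation by $\pi$.

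For the \emph{dual} structure, the punctures are the vertices of a regular $n$-gon. The atoms are the half-twists about the chords $[p,q]$ joining two punctures, and we denote a chord and its half-twist by the same symbol. Away from a collar, $\Delta$ is the anticlockwise rotation by $2\pi/n$. Disjoint chords commute, and for punctures $p,q,r$ in anticlockwise order one has
\begin{equation}\label{E:BKL}
 [p,q]\,[q,r]=[q,r]\,[r,p]=[r,p]\,[p,q]\;.
\end{equation}

In either case, a \emph{word} is a word in the atoms and their inverses.

\subsubsection*{Ordered lists}

We use one result on data structures. By a theorem of Dietz and Sleator~\cite{DS}, a linked list can be maintained on a random access machine in such a way that inserting an item next to a given one, deleting an item, and deciding which of two given items comes first each take amortised constant time.

\section{Train tracks}\label{S:Tracks}

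\subsection{Moves and weights}

A \emph{track} is a finite ribbon graph whose vertices have valency $1$ or $3$. Its edges are called \emph{branches} and its trivalent vertices \emph{switches}. At each switch, one half-branch is designated as \emph{large} and the other two as \emph{small}. A branch is \emph{large} if both of its halves are large. Throughout this section, $k$ denotes the number of switches, and implied constants may depend on $k$.

We always draw the part of a track under discussion horizontally. A switch \emph{faces right} or \emph{faces left} according to the direction in which its large half-branch points. Its two small half-branches point the other way and are called \emph{upper} and \emph{lower}.

Let $P$ and $Q$ be distinct switches such that the branch $e$ containing the large half-branch of $P$ ends at $Q$. If $e$ does not end in the upper half-branch of~$Q$, then $P$ can \emph{pass under} $Q$: the switch $Q$, with whatever is attached to its upper half-branch, is slid along the upper side of the track, past $P$, onto the branch attached to the upper half-branch of $P$. \emph{Passing over} is defined symmetrically. These operations are called \emph{moves} along $e$, and they \emph{involve} $P$ and $Q$; see Figure~\ref{F:Moves}. Switches keep their names under moves, and moves involving disjoint pairs of switches commute.

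If $e$ is large, the move is a \emph{split}. There are two splits along $e$, and $P$ passes under $Q$ if and only if $Q$ passes over $P$. The inverse of a split is a \emph{fold}; folds do not count as moves. If $e$ is not large, the move is a \emph{shift}, and we say that $P$ \emph{overtakes} $Q$. The inverse of a shift is a shift.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,every to/.style={out=0,in=180}]
 \begin{scope}
  \draw (0,.5) to (1.4,0); \draw (0,-.5) to (1.4,0); \draw (1.4,0)--(2.6,0);
  \draw (2.6,0) to (4,.5); \draw (2.6,0) to (4,-.5);
  \fill (1.4,0) circle (1.5pt) node[below]{$P$};
  \fill (2.6,0) circle (1.5pt) node[below]{$Q$};
  \draw[->] (4.6,0)--(5.6,0) node[midway,above]{split};
  \draw (6.2,.5)--(10.2,.5); \draw (6.2,-.5)--(10.2,-.5);
  \draw (7.4,.5) to (9,-.5);
  \fill (7.4,.5) circle (1.5pt) node[below left]{$Q$};
  \fill (9,-.5) circle (1.5pt) node[above right]{$P$};
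 \end{scope}
 \begin{scope}[yshift=-1.9cm]
  \draw (0,0) to (1.4,-.25); \draw (0,-.5) to (1.4,-.25);
  \draw (1.4,-.25) to (2.8,0); \draw (0,.5) to (2.8,0); \draw (2.8,0)--(4,0);
  \fill (1.4,-.25) circle (1.5pt) node[below]{$P$};
  \fill (2.8,0) circle (1.5pt) node[below]{$Q$};
  \draw[->] (4.6,0)--(5.6,0) node[midway,above]{shift};
  \draw (6.2,.5) to (7.6,.25); \draw (6.2,0) to (7.6,.25);
  \draw (7.6,.25) to (9,0); \draw (6.2,-.5) to (9,0); \draw (9,0)--(10.2,0);
  \fill (7.6,.25) circle (1.5pt) node[above]{$Q$};
  \fill (9,0) circle (1.5pt) node[above]{$P$};
 \end{scope}
\end{tikzpicture}
\caption{The switch $P$ passes under the switch $Q$.}\label{F:Moves}
\end{figure}

A \emph{grading} assigns an integer $c(b)$ to every oriented branch $b$, with $c(b)$ changing sign when $b$ is reversed. A \emph{weighting} of a graded track assigns a Laurent polynomial $w(h)\in\ZZ[t^{\pm1}]$ to every half-branch $h$, subject to two conditions: at each switch the large weight is the sum of the two small weights, and $w(h')=t^{c(b)}w(h)$ holds if $b$ runs from $h$ to $h'$. To \emph{regauge} a vertex by $r$ means to multiply the weights at that vertex by $t^r$ and to adjust the grading accordingly. We write $\val f$ for the least exponent occurring in $f$, with $\val 0=\infty$.

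All our modifications of tracks replace a horizontally drawn subtree by another one with the same switches and the same outgoing branches. Gradings and weightings are transported as follows. Regauge so that $c$ vanishes on the subtree. Replace the subtree, put $c=0$ on the new one, and keep $c$ and $w$ on the outgoing branches. Extend $w$ to the new subtree, which can be done in exactly one way, and undo the regauging. In particular:
\begin{equation}\label{E:Tree}
 \parbox{0.85\textwidth}{Two sequences of modifications within one subtree that produce the same track also produce the same grading and the same weighting.}
\end{equation}
Figure~\ref{F:Moves} shows, after regauging so that $c(e)=0$:
\begin{equation}\label{E:Back}
 \parbox{0.85\textwidth}{Each of the four small weights at $P$ and $Q$ before a move is the sum of one or two of the four small weights after the move.}
\end{equation}

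A \emph{system of strands} is a finite family of disjoint arcs that run smoothly along the track and end at univalent vertices, together with an integer \emph{degree} for every passage of a strand through a vertex, which increases by $c(b)$ along each branch $b$. It defines a weighting: $w(h)$ is the sum of $t^{\text{degree}}$ over all passages through $h$. The strands are still carried by the track after any shift or fold. They are carried by at least one of the two splits along any large branch, namely by those for which the transported weights have non-negative coefficients.

\begin{theorem}\label{T:Tracks}
Fix a graded track with a system of strands. Given $N$, consider a sequence of at most $N$ operations of the following kinds, each applied to the result of the preceding ones.
\begin{itemize}
\item[\upshape(a)] Given a large branch, find a split along it that carries the strands, and perform it.
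\item[\upshape(b)] Perform a given shift or fold, or regauge a given vertex by $\pm1$.
\item[\upshape(c)] Report $\val w(h)$ for a given half-branch $h$ at a switch.
\end{itemize}
If the degrees of the strands remain $O(N)$ in absolute value, then the operations can be carried out, each before the next one is known, in total time $O(N)$.
\end{theorem}

The number of strands on a branch can grow exponentially, so we cannot afford to store the weights. Instead we store a \emph{record} $W$, that is, a sequence of moves
\[
 \Gamma_0\to\Gamma_1\to\cdots\to\Gamma_m\;.
\]
Here $\Gamma_0$ is the current track, and the weightings of the $\Gamma_i$ are transported from that of $\Gamma_0$. The last track $\Gamma_m$ is obtained from the initial track by splits that carry the strands, so it has a description of bounded size, including its strands. By \eqref{E:Back}, all weights in the record have non-negative coefficients. We write $|W|=m$; initially $m=0$.

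Only $\Gamma_0$ (without weights) and $\Gamma_m$ are stored explicitly. The moves are kept in an ordered list as in Section~\ref{S:Background}, and for each switch we keep a doubly linked list of the moves involving it. With a move along $e$ we store its two switches, its type, the value $c(e)$, and the valuations of the four small weights before the move. By \eqref{E:Back}, these valuations can be computed in constant time from those stored with the next moves of the two switches, or with $\Gamma_m$.

Operations (b) and (c) will be easy, and so is (a) if the record happens to begin with the required split. The difficulty is that shifts can hide this split arbitrarily deep in the record, or replace it by other splits. We prepare the proof of Theorem~\ref{T:Tracks} with three lemmas, which show that a long search can always be paid for by shortening the record.

\subsection{Corridors}

\begin{definition}
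A \emph{corridor} is a smooth path through distinct switches $X,Z_1,\ldots,Z_r,Y$, drawn from left to right, that leaves $X$ and enters $Y$ through their large half-branches, and that satisfies the following condition. Each \emph{inner} switch $Z_i$ has one small half-branch off the path, its \emph{spare}, and is called \emph{upper} or \emph{lower} accordingly. We require that, among the upper switches, those facing right precede those facing left, and likewise among the lower switches.

The corridor is \emph{one-sided} if its inner switches are all upper or all lower. In particular, a large branch is a one-sided corridor.
\end{definition}

A corridor contains the large half-branch of each of its switches. Hence a move that involves one of its switches is either a move along one of its branches, or a shift in which a switch outside the corridor overtakes a switch of the corridor.

Consider a split between consecutive switches $P$ and $Q$, with $P$ on the left. We call it \emph{decisive of sign $+$} if $P$ passes under $Q$, the switch $P$ is $X$ or an upper switch, and $Q$ is $Y$ or a lower switch. We call it \emph{decisive of sign $-$} if the same holds with the picture turned upside down. Every other move involving a switch of the corridor is of one of the following three kinds, and turns the corridor into a corridor with the same ends.
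\begin{itemize}
\item \emph{Exchange.} Two consecutive inner switches, one upper and one lower, change places.
\item \emph{Entry.} An outside switch overtakes a switch $Z$ of the corridor. It becomes an inner switch next to $Z$ that faces the same way as $Z$ and lies on the side from which it arrived.
\item \emph{Exit.} An inner switch is passed by a neighbour that is an end or lies on the same side, and is slid off the corridor.
\end{itemize}

The \emph{chain} of a corridor in $\Gamma_i$ consists of the later moves of $W$ that involve a switch of the corridor, as it evolves, up to and including the first decisive split if there is one. The next move of the chain is the earliest among the next moves of at most $k$ switches. So, given the positions of its switches in their lists, we can follow a corridor along its chain in constant time per move. We keep track of the values of $c$ on its branches as we go.

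Given a sign $\eps$, we assign sides to the ends too: for $\eps=+$ we regard $X$ as lower and $Y$ as upper, and for $\eps=-$ we regard $X$ as upper and $Y$ as lower. The spare of an end is then its small half-branch on that side. A non-decisive move of the chain is \emph{$\eps$-redundant} if its two switches lie on opposite sides.

\begin{lemma}\label{L:Resolve}
Suppose that the chain of a one-sided corridor in $\Gamma_i$ ends in a decisive split of sign $\eps$ and contains $\rho$ moves that are $\eps$-redundant. Then, in time proportional to the length of the chain, we can rewrite the part of $W$ after $\Gamma_i$ so that $|W|$ increases by at most $k^2+3k-\rho$ and the weighted track $\Gamma_m$ is unchanged. If the corridor is a large branch, the rewritten part begins with a split along it.
\end{lemma}

\begin{proof}
By symmetry, let $\eps=+$. Given a track $\Gamma$ with a corridor, we define a track $\Gamma^+$ by cutting the corridor lengthwise into two paths, as in Figure~\ref{F:Corridor}. The \emph{upper path} starts with the branch formerly attached to the upper half-branch of $X$, runs through the upper inner switches in their given order, and ends in the large half-branch of $Y$. The \emph{lower path} starts at the large half-branch of $X$, runs through the lower inner switches, and ends with the branch formerly attached to the lower half-branch of $Y$. A new branch joins the lower half-branch of $Y$ to the upper half-branch of $X$.

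\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,every to/.style={out=0,in=180}]
 \draw (0,.4) to (.8,0); \draw (0,-.4) to (.8,0); \draw (.8,0)--(3.8,0);
 \draw (3.8,0) to (4.6,.4); \draw (3.8,0) to (4.6,-.4);
 \draw (1,.6) to (1.8,0); \draw (2.8,0) to (3.6,-.6);
 \fill (.8,0) circle (1.5pt) node[below]{$X$};
 \fill (1.8,0) circle (1.5pt) node[below]{$Z_1$};
 \fill (2.8,0) circle (1.5pt) node[above]{$Z_2$};
 \fill (3.8,0) circle (1.5pt) node[above]{$Y$};
 \draw (6,.35)--(11,.35); \draw (6,-.35)--(11,-.35);
 \draw (6.2,.95) to (7,.35); \draw (7.9,.35) to (9.1,-.35);
 \draw (10,-.35) to (10.8,-.95);
 \fill (7,.35) circle (1.5pt) node[below]{$Z_1$};
 \fill (7.9,.35) circle (1.5pt) node[above]{$Y$};
 \fill (9.1,-.35) circle (1.5pt) node[below]{$X$};
 \fill (10,-.35) circle (1.5pt) node[above]{$Z_2$};
\end{tikzpicture}
\caption{A corridor in $\Gamma$ (left) and the corresponding part of $\Gamma^+$ (right).}\label{F:Corridor}
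\end{figure}

Let $\Gamma_j\to\Gamma_{j+1}$ be the decisive split. We replace the moves from $\Gamma_i$ to $\Gamma_{j+1}$ by moves from $\Gamma_i$ to $\Gamma_i^+$, from there to $\Gamma_j^+$, and from there to $\Gamma_{j+1}$.

\smallskip\noindent\emph{From $\Gamma_i$ to $\Gamma_i^+$.}
If all inner switches are upper, let $X$ pass under each of them and then under $Y$. If they are all lower, let $Y$ pass over each of them and then over $X$. This takes fewer than $k$ moves, and is a single split if the corridor is a large branch.

\smallskip\noindent\emph{From $\Gamma_i^+$ to $\Gamma_j^+$.}
Consider a move $\Gamma_l\to\Gamma_{l+1}$ with $i\le l<j$. If it is not in the chain, then the same move leads from $\Gamma_l^+$ to $\Gamma_{l+1}^+$. The same is true if it is in the chain but not redundant, since it then takes place on the upper path or on the lower path.

If it is redundant, then $\Gamma_l^+=\Gamma_{l+1}^+$. Indeed, an exchange does not alter the order of the switches on either path. If an upper switch enters or exits at $X$, then in both $\Gamma_l^+$ and $\Gamma_{l+1}^+$ that switch sits at the beginning of the upper path, and the same holds for a lower switch at $Y$ and the end of the lower path. So we simply delete the $\rho$ redundant moves.

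\smallskip\noindent\emph{From $\Gamma_j^+$ to $\Gamma_{j+1}$.}
Write the corridor in $\Gamma_j$ as $XuPQvY$, where $P$ passes under $Q$ in the decisive split. (If $P=X$, then $u$ is empty and $XuP$ stands for $X$; similarly if $Q=Y$.) In $\Gamma_{j+1}$, the switches $Xu$ lie on a path leading to the lower half-branch of $P$, if $P\ne X$, and the switches $vY$ lie on a path leading away from the upper half-branch of $Q$, if $Q\ne Y$.

Let $u^+,v^+$ be the sequences of upper switches in $u,v$, and let $u^-,v^-$ be the sequences of lower switches. By the definition of a corridor, the switches in $u^+$ face right and those in $v^-$ face left. Starting from $\Gamma_j^+$, we proceed in three steps.
\begin{enumerate}
\item If $P\ne X$, let $P$ pass under the switches of $v^+$, under $Y$, over $X$, and over the switches of $u^-$. The path leading to the lower half-branch of $P$ now carries $u^+Xu^-$. Whether or not $P=X$, the path leading to the upper half-branch of $P$ carries $v^+Y$.
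\item If $Q\ne Y$, let $P$ pass under $Q$. Then let $Q$, travelling to the left, pass under $Y$ and under the switches of $v^+$. The path leading away from the upper half-branch of $Q$ now carries $v^+Yv^-$.
\item The track now differs from $\Gamma_{j+1}$ only in the order of the switches on two paths: we have $u^+Xu^-$ instead of $Xu$, and $v^+Yv^-$ instead of $vY$. On these paths $X$ is a lower switch and $Y$ is an upper switch. We restore the order by letting the switches of $u^+$ pass over lower switches, and those of $v^-$ pass under upper switches. This is possible because of the directions in which they face.
\end{enumerate}
The first two steps take at most $2k$ moves and the third takes at most $k^2$.

\smallskip
Each comparison between old and new moves made above either takes place within one subtree (the corridor, possibly with one entering switch), or commutes modifications involving disjoint sets of switches. By \eqref{E:Tree}, the grading and the weighting of $\Gamma_{j+1}$ are therefore unchanged. The data stored with moves outside the chain remain valid, as the weights at switches outside the corridor are the same in $\Gamma_l$ and $\Gamma_l^+$. The values $c(e)$ for the new moves are known from following the corridor. Finally, we recompute the valuations for the new moves and for the remaining moves of the chain, working backwards and using \eqref{E:Back}.
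\end{proof}

The chain of a corridor may reach the end of the record without a decisive split. In that case we can extend it. Every corridor contains a large branch; append to $W$ a split along such a branch that carries the strands stored with $\Gamma_m$, and repeat. Each of these splits is either decisive or reduces the number of pairs of switches in the corridor in which one facing right precedes one facing left. So a decisive split is reached after at most $k^2$ steps. We put
\[
 D=2k^2+3k\;.
\]
Extending the chain if necessary and then applying Lemma~\ref{L:Resolve} increases $|W|$ by at most $D-\rho$.

\subsection{Long chains}

A long chain need not contain any redundant moves. We show that the record can then be shortened in another way.

Fix a corridor and a sign, so that the ends have sides. A \emph{run} is a non-empty set of consecutive switches of the corridor that lie on the same side. A move is \emph{internal} to the run if it is a non-decisive move between two of its switches, or an entry through the spare of one of its switches. Thus an internal move deletes a switch from the run or adds one to it. The run is \emph{undisturbed} during a part of the record if, during that part, every move involving one of its switches is internal.

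\begin{lemma}\label{L:Shifts}
Suppose that we are given $k^2+1$ successive moves of an undisturbed run whose switches all face the same way. Then we can decrease $|W|$ in constant time, without changing the weighted track $\Gamma_m$ or the part of $W$ before the first of these moves.
\end{lemma}

\begin{proof}
Assume that the switches face right, and let $e$ be the branch of the corridor that leaves the last of them. Say that a switch is \emph{behind} $e$ if its large half-branch lies on $e$ and is the left half of $e$, or if its large half-branch lies on a branch leading to a small half-branch of a switch behind $e$. These switches form a binary tree, which contains the run. While the run is undisturbed, there is no move along $e$. So every move involving a switch behind $e$ is a shift between two such switches, and both remain behind $e$.

Some switch $Z$ is involved in more than $2k$ of the given moves. Select the first of those. Then repeatedly select the next move of $W$ that involves a switch of an already selected move, until $2k$ moves have been selected. No move involving $Z$ is skipped, so this happens before the last of the given moves. Hence all selected moves are shifts behind $e$.

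By construction, a selected move commutes with every later unselected move that precedes the last selected one. We can therefore postpone all selected moves to the position of the last. Together they change the bracketing of a binary subtree with at most $k$ switches, and the old and the new bracketing can be read off from the selected moves. Any bracketing can be turned into a comb by at most $k-1$ shifts, so we can replace the selected moves by at most $2k-2$ shifts. By \eqref{E:Tree} this has the same effect on gradings and weightings, and the stored valuations are obtained from \eqref{E:Back}.
\end{proof}

Define
\[
 b_1=0\;,\qquad b_j=(D+1)(b_{j-1}+1)+k^2\;,\qquad L=kb_k+1\;.
\]
We call a corridor \emph{rich} if it is one-sided and if, for each of the two signs $\eps$, more than $D$ of the first $L$ moves of its chain are $\eps$-redundant.

\begin{lemma}\label{L:Long}
Suppose that we are given $L$ successive non-decisive moves of a chain, the first of which starts at $\Gamma_i$, and that for some sign $\eps$ none of them is $\eps$-redundant. Then, in constant time, we can either decrease $|W|$ by Lemma~\ref{L:Shifts} without changing $W$ before $\Gamma_i$, or find a rich corridor in a track $\Gamma_{i'}$ with $i'\ge i$.
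\end{lemma}

\begin{proof}
Assign sides to the ends according to $\eps$. The corridor is divided into at most $k$ maximal runs. As no move is $\eps$-redundant, each of the given moves is internal to one of these runs. So the runs are undisturbed, and one of them undergoes more than $b_k$ moves. It thus suffices to prove the following by induction on $j$: the conclusion holds if some of the given moves form more than $b_j$ successive moves of an undisturbed run, to which at most $j$ different switches belong during that time.

For $j=1$ this cannot happen, as a move involves two switches. Let $j>1$. Once all switches of the run face the same way, they continue to do so. If the run undergoes more than $k^2$ moves from then on, Lemma~\ref{L:Shifts} applies. So we may assume that initially the run contains switches facing either way. It is then a one-sided corridor $C$; let $P$ and $Q$ be its first and last switch.

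The switches $P$ and $Q$ stay first and last until one of them exits. This can only happen through a split with a neighbour in the run, after which all switches of the run face the same way. Hence at least $b_j-k^2=(D+1)(b_{j-1}+1)$ of the moves under consideration take place while both $P$ and $Q$ stay in the run. They are the first moves of the chain of $C$, none of them is decisive for $C$, and $C$ remains one-sided throughout. With respect to $C$, the moves involving $P$ are redundant for one sign, and those involving $Q$ are redundant for the other sign.

If each of $P$ and $Q$ is involved in more than $D$ of these moves, then $C$ is rich. Otherwise, say that $P$ is involved in at most $D$ of them. The other moves number more than $(D+1)b_{j-1}$ and fall into at most $D+1$ intervals, so one interval contains more than $b_{j-1}$ moves. During this interval, the run with $P$ removed is an undisturbed run to which at most $j-1$ switches belong, and the induction hypothesis applies.

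The argument inspects a bounded number of moves, so it can be carried out in constant time.
\end{proof}

\subsection{Finding a split}

\begin{algorithm}[htbp]
\caption{$\textsc{Resolve}(C)$}\label{A:Resolve}
\begin{algorithmic}[1]
\REQUIRE A one-sided corridor $C$ in a track of the record $W$
\STATE Accept the first $L$ moves of the chain of $C$ (all of them, if there are fewer).\label{A:First}
\WHILE{the chain of $C$ contains moves that have not been accepted}
 \STATE Let $S$ be the first $L$ of these moves (all of them, if there are fewer).
 \IF{$S$ consists of $L$ non-decisive moves and, for some $\eps$, contains no $\eps$-redundant move}
  \STATE Apply Lemma~\ref{L:Long} to $S$. If this yields a rich corridor $C'$, call $\textsc{Resolve}(C')$.\label{A:Reject}
 \ELSE
  \STATE Accept the moves in $S$.\label{A:Accept}
 \ENDIF
\ENDWHILE
\STATE If the chain has no decisive split, append splits to $W$ until it has one.\label{A:Extend}
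\STATE Apply Lemma~\ref{L:Resolve} to $C$.\label{A:Rewrite}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{T:Tracks}]
To perform a shift or a fold, we modify $\Gamma_0$ and insert the inverse operation, which is a move, at the beginning of $W$. Regauging commutes with all moves, so we merely note it in a table of corrections. A valuation is read from the data stored with the first move involving the switch in question, or with $\Gamma_m$ if there is no such move. Each of these operations takes constant time and increases $|W|$ by at most $1$.

For operation (a) we apply Algorithm~\ref{A:Resolve} to the given large branch of $\Gamma_0$. By Lemma~\ref{L:Resolve}, the record then begins with a split along this branch. The split carries the strands, as all weights in the record are non-negative. We perform it on $\Gamma_0$ and delete it from $W$.

We now estimate the running time of Algorithm~\ref{A:Resolve}. Line~\ref{A:Reject} changes $W$ only after the last accepted move. Hence accepted moves stay in the chain until line~\ref{A:Rewrite} is reached, and we can resume following the chain from the last accepted move. Call a set $S$ accepted in line~\ref{A:Accept} \emph{full} if it consists of $L$ non-decisive moves. A call accepts at most one set that is not full, and a full set contains a redundant move for either sign.

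Consequently, if a call accepts $f$ full sets, then its lines~\ref{A:Extend} and~\ref{A:Rewrite} together increase $|W|$ by at most $D-f$. If the call is a recursive one, then its corridor is rich, so the moves accepted in line~\ref{A:First} include more than $D$ redundant moves for either sign. In that case lines~\ref{A:Extend} and~\ref{A:Rewrite} decrease $|W|$ by at least $f+1$. In particular, every completed execution of line~\ref{A:Reject} decreases $|W|$. As the corridor of a recursive call lies further along $W$ than that of its caller, the algorithm terminates.

Let $F$ be the number of accepted full sets and let $R$ be the number of executions of line~\ref{A:Reject}, both counted over a top-level call and all its recursive calls. We have shown that $|W|$ increases by at most $D-F-R$. On the other hand, the time taken is $O(1+F+R)$, including the applications of Lemma~\ref{L:Resolve}. Since $|W|$ is initially $0$ and never negative, the sum of $F+R$ over all operations is at most $DN$. So the total time is $O(N)$, and $|W|\in O(N)$ holds throughout.

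It remains to bound the size of the integers used. The only operations that we apply to values of $c$ and to valuations are addition, subtraction, and taking the smaller of the valuations of two summands of one weight. By induction along $W$, every weight is, up to a power of $t$, bounded coefficientwise by a weight of $\Gamma_0$. So two finite valuations that are compared differ by $O(N)$. We can therefore store all these integers modulo a sufficiently large multiple of $N$. This also suffices to recover the valuations in operation~(c), which are $O(N)$ by assumption. Hence words of $O(\log N)$ bits are enough.
\end{proof}

\section{The infimum}\label{S:Inf}

In this section, $B_n$ carries either the classical or the dual Garside structure.

\begin{theorem}\label{T:Inf}
Given $N$, let $y_0=\id$ and $y_i=a_i^{\pm1}y_{i-1}$ with $a_i\in\Atoms$ for $i=1,\ldots,N$. The integers $\inf(y_1),\ldots,\inf(y_N)$ can be computed, each before the next letter is known, in total time $O(N)$.
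\end{theorem}

The proof is given at the end of the section, after we have expressed the infimum in terms of curve diagrams.

\subsection{Curve diagrams}

We define \emph{graded arcs}, the \emph{degree} of a transverse crossing of two graded arcs, and a system $\Lambda$ of disjoint graded arcs with endpoints on the boundary of the disc. (For graded arcs in general, see~\cite{KS}.)

In the classical case, a smooth arc $\alpha$ is graded by choosing a continuous real function $\theta_\alpha$ on it such that the tangent line makes the angle $\theta_\alpha$ with the horizontal. A crossing of $\lambda$ with $\alpha$ has degree $\lfloor(\theta_\lambda-\theta_\alpha)/\pi\rfloor$. The arc of the atom $\s_j$ is $h_j$, graded by $\theta=0$. The system $\Lambda$ consists of the $n-1$ vertical lines through the midpoints of the $h_j$, graded by $\theta=\pi/2$. A braid acts on graded arcs by following an isotopy of the disc that starts at the identity.

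In the dual case, join each puncture radially to the boundary by a \emph{wall}. Consider the infinite cyclic cover of the punctured disc in which crossing a wall anticlockwise leads from sheet $d$ to sheet $d+1$, and let $t$ be the corresponding deck transformation. An arc is graded by choosing a lift to this cover. A crossing of $\lambda$ with $\alpha$ has degree $d$ if $\lambda$ meets $t^d\alpha$ above it. The arc of an atom is its chord, lifted to sheet $0$. The system $\Lambda$ consists of $n$ congruent arcs in sheet $0$, each bounding a thin neighbourhood of one wall and its puncture. A braid acts on graded arcs by its lift that fixes the preimage of the boundary.

In both cases the action preserves degrees. For $x\in B_n$ and a graded arc $\alpha$ joining two punctures, let
\[
 m(x,\alpha)\in\ZZ\cup\{\infty\}
\]
be the least degree of a crossing of $x\Lambda$ with $\alpha$, when the two are in minimal position. This is well defined, as minimal position is unique up to isotopy \cite{FM,KS}. If $\alpha$ is the arc of the atom $a$, we write $m_a(x)=m(x,\alpha)$. For all $x,y\in B_n$ and $a\in\Atoms$ one has
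\begin{equation}\label{E:Basic}
\begin{aligned}
 m(yx,\alpha)&=m(x,y^{-1}\alpha)\;, &\qquad m_a(\id)&=0\;,\\
 m_a(ax)&=m_a(x)+1\;, & m_a(x\Delta)&=m_a(x)+1\;.
\end{aligned}
\end{equation}
The first two equations are clear. The third holds because the half-twist $a$ maps its own arc to itself, adding $\pi$ to the angle, respectively moving it to the next sheet. The fourth holds because $\Delta$ does the same to $\Lambda$ away from a collar of the boundary, and the collar can be chosen disjoint from the arc of $a$ and from the support of $x$.

Mark a point on the boundary that is not an endpoint of $\Lambda$, and consider ideal triangulations of the disc whose vertices are this point and the punctures. Any two of them are related by a sequence of flips~\cite{Hatcher}. When $x\Lambda$ is in minimal position with the edges of a triangulation $T$, it is \emph{normal}: it meets each triangle in arcs that cut off corners. It is then carried by the track $\Gamma(T)$, which has one branch crossing each edge of $T$, one branch around each corner, and one switch on each side of each triangle. At every switch, the half-branch crossing the edge is large. The branch crossing the boundary edge ends in a univalent vertex.

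Choose an angle for the tangent line, respectively a sheet, at each vertex of $\Gamma(T)$. Comparing these choices along the branches defines a grading of $\Gamma(T)$, and comparing them with the grading of $x\Lambda$ makes $x\Lambda$ a system of strands. Moves and folds can be realised by isotopies that carry the choices along, so this description is compatible with the transport of gradings in Section~\ref{S:Tracks}. If $\alpha$ is an edge of $T$ and $h$ is a half of the branch crossing it, then $m(x,\alpha)$ and $\val w(h)$ differ by a constant that does not depend on $x$.

\begin{proposition}\label{P:Track}
In the situation of Theorem~\ref{T:Inf}, the numbers $m_a(y_i)$ for $a\in\Atoms$ can be computed, for each $i$ before the next letter is known, in total time $O(N)$.
\end{proposition}

\begin{proof}
We first show that a flip $T\to T'$ can be realised by one split, two shifts and one fold. Let $e$ be the edge to be flipped, a diagonal of a quadrilateral $K$. Split the branch crossing $e$ so that the strands are carried. Inside $K$ the track now consists of four branches around the corners of $K$ and a fifth branch joining two opposite sides. At each of these two sides, three branches are merged by two switches, and the fifth branch is merged first with the branch around an endpoint of $e$. After one shift at each of the two sides, it is merged first with the branch around an endpoint of the other diagonal. Folding the fifth branch then gives $\Gamma(T')$.

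Now fix $T$ and apply Theorem~\ref{T:Tracks} to $\Gamma(T)$ with the strands $\Lambda$. Suppose that the current track is $\Gamma(T)$ with the strands $x\Lambda$. To multiply by $g=a^{\pm1}$, follow a fixed sequence of flips from $T$ to $g^{-1}T$. The braid $g$ maps $\Gamma(g^{-1}T)$ with the strands $x\Lambda$ to $\Gamma(T)$ with the strands $gx\Lambda$. It remains to rename the vertices and to regauge them by bounded amounts, which depend only on $g$ and on the outcomes of the splits. To find $m_a(x)$, flip to a triangulation containing the arc of $a$, read off a valuation, and flip back.

Each letter requires a bounded number of operations and enlarges the range of the degrees by a bounded amount. So Theorem~\ref{T:Tracks} gives the claim.
\end{proof}

\subsection{Starting sets}

The following statement is the version of the results of \cite{Wiest,IW,CI} that we need; in the classical case, compare also~\cite{BT}.

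\begin{proposition}\label{P:Start}
For every positive braid $y$ and every atom $b$ one has $m_b(y)\ge0$. Moreover, $m_b(y)\ge1$ holds if and only if $b\pre y$.
\end{proposition}

We use induction on $|y|$. The case $y=\id$ is part of \eqref{E:Basic}. Let $y=ax$ with $a\in\Atoms$, and assume that the claim holds for all positive braids shorter than $y$. By \eqref{E:Basic}, it holds for $y$ if $b=a$, and $b\pre y$ implies $m_b(y)\ge1$. So it suffices to show, for $b\ne a$, that $m_b(ax)\ge0$ holds and that $m_b(ax)\ge1$ implies $b\pre ax$. If the arcs of $a$ and $b$ are disjoint, then $m_b(ax)=m_b(x)$ and $ab=ba$, and this is clear. We treat the remaining cases separately for the two structures.

\begin{proof}[Proof for the classical structure]
Let $a=\s_i$ and $b=\s_j$ with $|i-j|=1$. The graded arcs $a^{-1}h_j$ and $b\,h_i$ are equal. Indeed, both are represented by an arc $\gamma$ with $|\theta_\gamma|<\pi/2$ that runs close to $h_i\cup h_j$ and bounds a convex region together with it; the arc lies below the axis if $j=i+1$ and above it if $j=i-1$. This region is a triangle with sides $\gamma$, $h_i$ and $h_j$. A strand of a normal system that enters it through $\gamma$ leaves it through $h_i$ or $h_j$. Its passage can be deformed, staying transverse to the boundary, into a vertical segment, so the two crossings have the same degree. Hence, for all $z\in B_n$,
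\begin{equation}\label{E:Classical}
 m_b(abz)=m_a(z)\qquad\text{and}\qquad m_b(az)\ge\min\{m_a(z),m_b(z)\}\;,
\end{equation}
and the same holds with $a$ and $b$ interchanged.

The inequality gives $m_b(ax)\ge0$. If $m_b(ax)\ge1$ holds, then \eqref{E:Classical} yields
\[
 m_b(x)=m_a(bax)\ge\min\{m_b(ax),m_a(ax)\}\ge1\;,
\]
so $x=bz$ with $z$ positive. Now $m_a(z)=m_b(ax)\ge1$ gives $a\pre z$. Thus $bab=aba\pre ax$, and so $b\pre ax$.
\end{proof}

\begin{proof}[Proof for the dual structure]
Draw $a=[p,q]$ horizontally with $p$ on the left, and let $a'=t^{-1}a$ be its lift to sheet $-1$, so that $m(x,a')=m_a(x)+1\ge1$. Let $\gamma$ be the image of the graded arc of $b$ under $a^{-1}$, so that $m_b(ax)=m(x,\gamma)$. Up to turning the picture by $\pi$, there are three cases.

\smallskip\noindent\emph{Case 1: $b=[q,r]$ with $r$ below $a$.}
Then $\gamma$ is the chord $b'=[p,r]$ in sheet $0$. So $m_b(ax)=m_{b'}(x)\ge0$. If this number is positive, then $b'\pre x$, and $ba=ab'\pre ax$ by \eqref{E:BKL}.

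\smallskip\noindent\emph{Case 2: $b=[q,r]$ with $r$ above $a$.}
Then $\gamma$ follows $b$ from $r$, turns clockwise around $q$ through its wall, and follows the lower side of $a'$ to $p$. So $\gamma$, $b$ and $a'$ bound a lift of a triangle. A normal strand that crosses one side of it crosses another one with the same degree. Hence each of $m(x,\gamma)$, $m_b(x)$ and $m(x,a')$ is at least the minimum of the other two. This gives $m(x,\gamma)\ge0$. If $m(x,\gamma)\ge1$, it also gives $m_b(x)\ge1$, so $ab\pre ax$. By \eqref{E:BKL} we have $b\pre ab$.

\smallskip\noindent\emph{Case 3: $b=[r,s]$ crosses $a$, with $r$ above and $s$ below $a$.}
Put $b'=[q,r]$ and $b''=[p,s]$. Then $\gamma$ follows $b'$ from $r$, turns clockwise around $q$, crosses $a'$ from below, turns anticlockwise around $p$, and follows $b''$ to $s$. The triangles that Case~2 associates with $b'$ and with $b''$ lie on opposite sides of $a'$. They form a quadrilateral with the diagonals $a'$ and $\gamma$, in which $b'$ and $b''$ are opposite sides.

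A normal strand that crosses $\gamma$ also crosses $b'$, $b''$ or $a'$, whence $m(x,\gamma)\ge0$. A normal strand that crosses a side also crosses one of the diagonals. So $m(x,\gamma)\ge1$ implies $m_{b'}(x)\ge1$ and $m_{b''}(x)\ge1$. In that case $b'b''=b'\vee b''\pre x$, so $ab'b''\pre ax$. As $p,s,q,r$ are in anticlockwise order, \eqref{E:BKL} gives
\[
 ab'b''=[q,r][r,p][p,s]=[q,r][r,s][r,p]=[r,s][s,q][r,p]\;,
\]
and thus $b\pre ax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Inf}]
Let $x\in B_n$ and $p=\inf(x)$. The braid $x\Delta^{-p}$ is positive and not divisible by $\Delta$, so some atom is not a prefix of it. By Proposition~\ref{P:Start} we have $\min_{a}m_a(x\Delta^{-p})=0$, and \eqref{E:Basic} gives
\[
 \inf(x)=\min_{a\in\Atoms}m_a(x)\;.
\]
The claim now follows from Proposition~\ref{P:Track}.
\end{proof}

\section{Normal form}\label{S:NF}

From now on we use Theorem~\ref{T:Inf} as a black box. We call an instance of its algorithm a \emph{register}. A register holds a braid, which it can multiply on the left by an atom or by the inverse of an atom, and whose infimum it can report, in amortised constant time. A word is loaded into a register by reading it from right to left.

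\subsection{Normal forms and lattice operations}

Suppose that we have a bounded number of braids $y_i$ and integers $q_i$, a braid $z$ with $z\pre y_i\Delta^{q_i}$ for all $i$, and registers holding the braids $z^{-1}y_i$. For an atom $a$, the relation $za\pre y_i\Delta^{q_i}$ is equivalent to $\inf(a^{-1}z^{-1}y_i)\ge-q_i$, so it can be tested in amortised constant time. By \emph{climbing} we mean replacing $z$ by $za$, and updating the registers, for as long as some atom $a$ passes the test for all $i$. Climbing ends with
\[
 z=\bigwedge\nolimits_i y_i\Delta^{q_i}\;,
\]
and takes amortised time $O(1+s)$ if it appends $s$ atoms to $z$.

\begin{theorem}\label{T:NF}
Consider $B_n$ with the classical or the dual Garside structure, and let $x$ and $y$ be given as words of length at most $\ell$. Then the normal forms of $x$, $x\wedge y$ and $x\vee y$ can be computed in time $O(\ell)$.
\end{theorem}

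\begin{proof}
Load $x$ and find $p=\inf(x)$; one has $|p|\le\ell$. Put $z=\Delta^p$ and prepare registers holding $z^{-1}x$ and $z^{-1}$. For $i=1,2,\ldots$ climb to $x\wedge\Delta^{p+i}$, stopping when no atom is appended. By \eqref{E:NF}, the atoms appended in the $i$-th round spell the $i$-th factor of the normal form. Their total number is $|x|-p|\Delta|\in O(\ell)$.

For $x\wedge y$, start from $z=\Delta^p$ with $p=\min\{\inf(x),\inf(y)\}$ and climb. This produces a word of length $O(\ell)$, which we put into normal form. Finally, a reflection of the disc that preserves the set of punctures induces an automorphism of $B_n$ that maps the atoms to the inverses of the atoms. It reverses $\pre$, and so reduces the computation of $x\vee y$ to that of a greatest common divisor.
\end{proof}

\subsection{Super summit conjugates}

Cycling raises the infimum of a braid by one unit at a time, and each cycling may change the whole normal form. We avoid this by describing the conjugating element directly. Let $d=|\Delta|$, and for $x\in G$, $p\in\ZZ$ and $j\ge0$ put
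\[
 g_j(p)=\bigwedge_{i=0}^{j}x^i\Delta^{-ip}\;.
\]
The next lemma is a relative of the bound of Birman, Ko and Lee~\cite{BKL01} on the number of cyclings needed to raise the infimum by one. Conjugations of a similar kind were considered by Zheng~\cite{Zheng}.

\begin{lemma}\label{L:Summit}
The element $x$ has a conjugate of infimum at least $p$ if and only if $g_{d+1}(p)=g_d(p)$. In that case, $g=g_d(p)$ satisfies $\inf(g^{-1}xg)\ge p$.
\end{lemma}

\begin{proof}
Write $g_j=g_j(p)$. The map $\Phi(g)=xg\Delta^{-p}$ is an automorphism of the lattice $(G,\pre)$, and $\inf(g^{-1}xg)\ge p$ is equivalent to $g\pre\Phi(g)$. We have $g_0=\id$ and $g_{j+1}=\id\wedge\Phi(g_j)$. So $g_{d+1}=g_d$ implies $g_d\pre\Phi(g_d)$.

Conversely, assume $h\pre\Phi(h)$. Multiplying $h$ on the right by a power of $\Delta$, we can arrange $h\pre\id$. By induction, $h\pre g_j$ holds for all $j$. So the decreasing sequence $(g_j)$ is eventually equal to some $z$, and $y=z^{-1}\Phi(z)$ is positive. The elements $u_j=z^{-1}g_j$ are positive and satisfy $u_{j+1}=u_0\wedge y\,\tau^{-p}(u_j)$. By \eqref{E:Head}, the simple elements $s_j=\Delta\wedge u_j$ satisfy
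\[
 s_{j+1}=s_0\wedge y\,\tau^{-p}(s_j)\;.
\]
Hence the decreasing sequence $(s_j)$ is constant as soon as two consecutive terms agree. As it is eventually equal to $\id$, it decreases strictly until it reaches $\id$. Since $|s_0|\le d$, we obtain $s_d=\id$. Thus $u_d=\id$, and $g_d=z=g_{d+1}$.
\end{proof}

\begin{theorem}\label{T:Summit}
Consider $B_n$ with the classical or the dual Garside structure, and let $x$ be given as a word of length $\ell$. Then the normal forms of a super summit conjugate of $x$ and of a conjugating element can be computed in time $O(\ell)$.
\end{theorem}

\begin{proof}
We maintain an integer $p$, a word for $z=g_d(p)$, and registers holding $z^{-1}x^i$ for $i=0,\ldots,d+1$. Initially $p=\inf(x)$ and $z=\id$. One has
\[
 g_d(p)\Delta^{-d}\pre g_d(p+1)\pre g_d(p)\;.
\]
So we can pass from $p$ to $p+1$ by replacing $z$ with $z\Delta^{-d}$ and then climbing, which appends at most $d^2$ atoms. After each step we test whether
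\[
 \inf(z^{-1}x^{d+1})\ge(d+1)p
\]
holds. By Lemma~\ref{L:Summit}, this is the case if and only if $x$ has a conjugate of infimum at least $p$. The infimum of a conjugate of $x$ is at most $|x|/d$, so the test fails after $O(\ell)$ steps. The last values of $p$ and $z$ that passed the test give a conjugate $x'=z^{-1}xz$ of maximal infimum $p$, as a word of length $O(\ell)$.

Applying the same procedure to $x'^{-1}$ gives $z'$ such that $z'^{-1}x'z'$ has minimal supremum. The set $\{g: g\pre x'g\Delta^{-p}\}$ contains $\id$ and is closed under left multiplication by powers of $x'$, under right multiplication by powers of $\Delta$, and under $\wedge$. It therefore contains $z'$, that is, $z'^{-1}x'z'$ still has infimum $p$. We finish by applying Theorem~\ref{T:NF} to this conjugate and to $zz'$.
\end{proof}

\subsection{Other Artin groups}

\begin{corollary}
Theorems~\ref{T:Inf}, \ref{T:NF} and~\ref{T:Summit} also hold for the Artin group of type $\mathsf B_r$, with its classical or its dual Garside structure.
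\end{corollary}

\begin{proof}
This group is the subgroup of the braid group on $2r$ strands that is fixed by an automorphism of the Garside structure, and its Garside monoid is the fixed submonoid, with the same Garside element. The automorphism is $\tau$ in the classical case~\cite{Michel} and $\tau^r$ in the dual case~\cite{BDM,Bessis}. The fixed subgroup is a sublattice containing $\Delta$. So infima, normal forms, lattice operations and the elements $g_j(p)$ are the same whether they are computed in the subgroup or in the braid group. In particular, the conjugating element found in Theorem~\ref{T:Summit} lies in the subgroup. The resulting conjugate is optimal in the braid group, and hence in the subgroup.
\end{proof}

For the dihedral types, the penetration distance is bounded~\cite{GT14}, so the usual algorithm already takes linear time. Our argument relies on curve diagrams in a disc, and it does not cover the remaining irreducible Artin groups of spherical type. We also leave open whether the dependence on $n$ can be made polynomial. In our proof it is governed by the constant $L\in k^{O(k)}$, where $k=6n-3$ is the number of switches of $\Gamma(T)$.

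\end{document}
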